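\documentclass{article}

\title{The Nakayama morphism in\\Temperley-Lieb categories, one strand at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{dsfont}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ti}{\mathds{1}}
\newcommand{\Cnum}{\mathbb{C}}
\newcommand{\tl}{\widetilde{TL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm0}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\maketitle

\begin{abstract}
Grant and Pugh put a Frobenius structure on the sum of the Jones-Wenzl objects in the Temperley-Lieb category at level $k$, and stated that its Nakayama morphism has order $2$. We give a short proof of their theorem, with one sign corrected. The Frobenius property follows from Schur's lemma, and a calculation with a single strand shows that the Nakayama morphism is the braiding times an explicit scalar in each degree.

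The square of the Nakayama morphism acts in degree $i$ as $q^{(k+2)i}$. So the order is $2$ when $q^{k+2}=1$, but at the root of unity chosen by Grant and Pugh it is $4$, and becomes $2$ only after a rescaling. Their application to Dynkin preprojective algebras holds as stated.
\end{abstract}

\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{1em plus 0.5ex minus 0.2ex}

\section{Introduction}

The Nakayama automorphism of a Frobenius algebra measures how far its bilinear form is from being symmetric. For the preprojective algebra of a Dynkin graph this automorphism squares to the identity, as Brenner, Butler and King showed type by type \cite{bbk}.

The Dynkin preprojective algebras with Coxeter number $k+2$ have a common source. The reduced Temperley-Lieb category $\tl$ at level $k$ has simple objects $F_0,\ldots,F_k$, their sum $\Sigma$ is an algebra, and the preprojective algebras are the images of $\Sigma$ under monoidal functors \cite{mov,cooper}. Grant and Pugh \cite{gp} used this to treat all types together. They defined Frobenius forms with values in an invertible object, together with their Nakayama morphisms. Their main theorem \cite[Lemma 3.21 and Theorem 3.22]{gp} says that $\Sigma$ is Frobenius and that its Nakayama morphism $\alpha$ has order $2$.

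In this article we compute $\alpha$ itself, which turns out to be easier than computing its square. Write $\sigma$ for the braiding on $\tl$. It depends on a square root $t$ of the quantum parameter $q$, where $q^2$ is a primitive $(k+2)$th root of unity.

\begin{thm0}[Lemma \ref{lem:frob} and Theorem \ref{thm:main}]
The projection $\Sigma\to F_k$ is a Frobenius form, and its Nakayama morphism is
\[ \alpha=\bigoplus_{i=0}^k\mu^i\,\sigma_{F_k,F_i},\qquad\text{where }\mu=-t^{k+2}. \]
Hence $\alpha^2$ acts on $F_i$ as $q^{(k+2)i}$, and $\alpha$ has order $2$ if $q^{k+2}=1$ and order $4$ if $q^{k+2}=-1$. For every $q$, rescaling the identification $\Sigma\cong\Sigma^{\vee\vee}$ by $\mu^i$ in degree $i$ gives a Nakayama morphism of order $2$.
\end{thm0}

This differs from the statement in \cite{gp}, where $q=e^{\pi\sqrt{-1}/(k+2)}$ and the identification $\Sigma\cong\Sigma^{\vee\vee}$ is the identity. \emph{With those conventions the assertion that $\alpha$ has order $2$ is false.} The last line of the proof in \cite{gp} arrives at the same scalar $t^{i(2k+4)}$ as we do and evaluates it as $1$, but $t^{2k+4}=q^{k+2}=-1$. Example \ref{ex:k1} confirms the sign for $k=1$ directly from the definitions. On a preprojective algebra the sign is an inner automorphism, so the application in \cite{gp} is unaffected: we prove it in Corollary \ref{cor:pi}.

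The proof in \cite{gp} constructs an inverse to the Frobenius pairing and then simplifies a tangle representing $\alpha^2$. It needs the partial traces and twists of the Jones-Wenzl projections, a recoupling identity for $F_k\otimes F_k$, and the Freyd-Yetter coherence theorem. We need none of these. Our one calculation is to expand the $k$ crossings of a single strand with $F_k$, and the whole argument is in Section \ref{ss:main}.

The idea of using the braiding here is due to Grant and Pugh. Our formula for $\alpha$ is analogous to the fact that the Nakayama automorphism of a commutative Frobenius algebra in a ribbon category is the twist: see \cite[Proposition 3.2.1]{gr} and \cite{ffrs}. Lemma \ref{lem:key} is a special case of the known formula for twisting a trivalent vertex \cite{kl,mv}; we prove it from scratch. Its reduction to degree $1$ imitates the way a Nakayama automorphism is read off from a twisted superpotential \cite{bsw,ms}.

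\section{Frobenius algebras}

The definitions in this section are those of \cite[Definitions 2.1, 2.9 and 2.10]{gp}. For $W=\ti$ they go back to \cite{fs}. We work in a rigid monoidal category \cite{egno} and suppress associators and unitors. The left dual of $Y$ is $Y^\vee$, with evaluation $e_Y:Y^\vee\otimes Y\to\ti$ and coevaluation $c_Y:\ti\to Y\otimes Y^\vee$. We call $Y$ \emph{invertible} if both maps are isomorphisms.

\subsection{Frobenius structures}

\begin{definition}
Let $A$ be an algebra with multiplication $m$. An object $W$ and a map $n:A\to W$ form a \emph{Frobenius structure} on $A$ if
\[ \varphi=(nm\otimes 1_{A^\vee})(1_A\otimes c_A):A\to W\otimes A^\vee \]
is an isomorphism.
\end{definition}

\subsection{Nakayama morphisms}

Suppose that $W$ is invertible and put $V=W^\vee$. Fix an isomorphism $\iota:A\to A^{\vee\vee}$. In a pivotal category we take the one given by the pivotal structure, unless we say otherwise. The dual of $\varphi$ is an isomorphism $\varphi^\vee:A^{\vee\vee}\otimes V\to A^\vee$.

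\begin{definition}
The \emph{Nakayama morphism} is the unique $\alpha:V\otimes A\to A\otimes V$ such that
\begin{equation}\label{eq:nak}
\varphi^\vee(\iota\otimes 1_V)\,\alpha=(e_W\otimes 1_{A^\vee})(1_V\otimes\varphi).
\end{equation}
\end{definition}

Applying $\alpha$ to each copy of $V$ in turn gives $\alpha^r:V^{\otimes r}\otimes A\to A\otimes V^{\otimes r}$.

\begin{definition}
The \emph{order} of $\alpha$ is the least $r\geq1$ for which some isomorphism $\xi:V^{\otimes r}\to\ti$ makes
\[ \alpha^r_\xi=(1_A\otimes\xi)\,\alpha^r\,(\xi^{-1}\otimes 1_A):A\to A \]
equal to the identity.
\end{definition}

\section{The Temperley-Lieb category}

Fix $k\geq1$ and $t\in\Cnum^\times$, put $q=t^2$, and assume that $q^2$ is a primitive $(k+2)$th root of unity. Set
\[ \delta=-t^2-t^{-2},\qquad \mu=-t^{k+2},\qquad\text{so that}\quad \mu^2=q^{k+2}=\pm1. \]
The first two subsections contain only standard material, for which see \cite[Chapter XII]{turaev}, \cite{chen} and \cite[Section 1]{emm}.

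\subsection{Jones-Wenzl projections}

Take the $\Cnum$-linear category of non-crossing diagrams, read upwards, in which a loop has value $\delta$. Write $X$ for one strand, $X^i$ for $i$ strands, and $1_i$ for the identity of $X^i$. Let $\cap_r$ be the cap joining strands $r$ and $r+1$, and $\cup_r$ the corresponding cup. Let $e_i:X^{2i}\to\ti$ and $c_i:\ti\to X^{2i}$ consist of $i$ nested caps and $i$ nested cups.

For $0\leq i\leq k+1$ there is a Jones-Wenzl idempotent $f_i:X^i\to X^i$. It satisfies
\[ \cap_rf_i=0\qquad(1\leq r<i), \]
it absorbs any smaller Jones-Wenzl idempotent placed above or below it, and it is unchanged by a half-turn of the page. The last property lets it slide around $e_i$ and $c_i$.

The category $\tl$ is obtained by passing to the additive and idempotent completion and imposing $f_{k+1}=0$. Let $F_i$ be the image of $f_i$, so that $F_0=\ti$ and $F_1=X$.

\begin{proposition}\label{prop:ss}
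The category $\tl$ is semisimple, and $F_0,\ldots,F_k$ represent its distinct simple objects. For $0\leq i\leq k$ we have $F_i\otimes F_1\cong F_{i-1}\oplus F_{i+1}$, where $F_{-1}=F_{k+1}=0$.
\end{proposition}

Let $\Sigma=\bigoplus_{i=0}^kF_i$. Its multiplication is $f_{i+j}:F_i\otimes F_j\to F_{i+j}$ for $i+j\leq k$, and zero for $i+j>k$. By absorption it is associative, with unit the inclusion of $F_0$.

\subsection{Pivotal and braided structures}

Each $F_i$ is its own dual, with evaluation $e_i(f_i\otimes f_i)$ and coevaluation $(f_i\otimes f_i)c_i$. Summing these gives $\Sigma^\vee=\Sigma$. Dualising a map turns its diagram through $180^\circ$, and the identity maps form a pivotal structure. Thus $\iota=1_\Sigma$.

The category $\tl$ has a braiding $\sigma$ in which the crossing of strands $r$ and $r+1$ is
\[ s_r=t+t^{-1}\cup_r\cap_r. \]
Since $t+t^{-1}\delta=-t^{-3}$ and $\cap_r\cup_{r+1}$ is the identity, we have
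\begin{equation}\label{eq:skein}
\cap_rs_r=-t^{-3}\cap_r\qquad\text{and}\qquad \cap_rs_{r+1}=t\cap_r+\,t^{-1}\cap_{r+1}.
\end{equation}

\subsection{The Frobenius structure and its Nakayama morphism}\label{ss:main}

Let $V=W=F_k$ and let $n:\Sigma\to F_k$ be the projection. In this subsection $0\leq i\leq k$ and $j=k-i$.

\begin{lemma}\label{lem:frob}
The object $F_k$ is invertible and $(F_k,n)$ is a Frobenius structure on $\Sigma$.
\end{lemma}
\begin{proof}
First, $F_k\otimes F_i\cong F_{k-i}$. This holds for $i=0$ and $i=1$, and inductively we have
\[ F_kF_{i+1}=F_kF_iF_1-F_kF_{i-1}=F_{k-i}F_1-F_{k-i+1}=F_{k-i-1} \]
in the Grothendieck ring. In particular $F_k\otimes F_k\cong\ti$, so the evaluation and coevaluation of $F_k$, being nonzero, are isomorphisms.

The map $nm$ pairs $F_i$ only with $F_j$, so $\varphi$ is the direct sum of the maps
\[ \varphi_i=(f_k\otimes1_j)(1_i\otimes c_j):F_i\to F_k\otimes F_j. \]
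Here $f_i$ and $f_j$ have been absorbed into $f_k$. Each $\varphi_i$ is nonzero, because $(1_k\otimes e_j)(\varphi_i\otimes1_j)=f_k$. Its source and target are simple, so it is an isomorphism by Schur's lemma.
\end{proof}

To find $\alpha$ we compare the two ways of bending down $i$ strands of $f_k$. Define
\[ L_i=(e_i\otimes1_j)(1_i\otimes f_k):X^i\otimes V\to X^j,\qquad
   R_i=(1_j\otimes e_i)(f_k\otimes1_i):V\otimes X^i\to X^j. \]
In pictures, with labels counting strands:
\[
L_i\;=\;
\begin{tikzpicture}[baseline=-0.5ex,thick,
 block/.style={rectangle,draw=black,fill=blue!10,rounded corners,minimum width=3.4em,minimum height=1.7em}]
\draw (0,-0.8) node[below]{$k$} -- (0,0);
\draw (0.3,0) -- (0.3,1) node[above]{$j$};
\draw (-0.3,0) -- (-0.3,0.4) arc (0:180:0.4) -- (-1.1,-0.8) node[below]{$i$};
\node[block] at (0,0) {$f_k$};
\end{tikzpicture}
\hspace{5em}
R_i\;=\;
\begin{tikzpicture}[baseline=-0.5ex,thick,
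 block/.style={rectangle,draw=black,fill=blue!10,rounded corners,minimum width=3.4em,minimum height=1.7em}]
\draw (0,-0.8) node[below]{$k$} -- (0,0);
\draw (-0.3,0) -- (-0.3,1) node[above]{$j$};
\draw (0.3,0) -- (0.3,0.4) arc (180:0:0.4) -- (1.1,-0.8) node[below]{$i$};
\node[block] at (0,0) {$f_k$};
\end{tikzpicture}
\]
These are the two maps in the definition of $\alpha$. Indeed, the half-turn of $\varphi_j$ is $L_i$. Sliding $f_k$ around the caps and straightening $j$ strands gives $(e_W\otimes1_j)(1_V\otimes\varphi_i)=R_i$. So \eqref{eq:nak} says that $\alpha=\bigoplus_i\alpha_i$, where $\alpha_i:V\otimes F_i\to F_i\otimes V$ is the unique solution of
\begin{equation}\label{eq:LR}
L_i\,\alpha_i=R_i\qquad\text{on }V\otimes F_i.
\end{equation}

\begin{lemma}\label{lem:key}
We have $\mu^iL_i\,\sigma_{V,X^i}=R_i$.
\end{lemma}
\begin{proof}
The case $i=0$ is trivial, so consider $i=1$. For $1\leq r\leq k$ put
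\[ g_r=\cap_r\,s_{r+1}\cdots s_k\,(f_k\otimes1_1),\qquad\text{so that }g_k=R_1. \]
By naturality of the braiding and the first relation in \eqref{eq:skein},
\[ L_1\,\sigma_{V,X}=\cap_1\,s_1s_2\cdots s_k\,(f_k\otimes1_1)=-t^{-3}g_1. \]
For $r<k$, apply the second relation in \eqref{eq:skein} to $g_r$. The term containing $\cap_r$ vanishes: this cap does not meet the crossings $s_{r+2},\ldots,s_k$, so it slides down and kills $f_k$. Thus $g_r=t^{-1}g_{r+1}$, and
\[ L_1\,\sigma_{V,X}=-t^{-3}\,t^{-(k-1)}g_k=\mu^{-1}R_1. \]

Now suppose the lemma holds for some $i<k$. We have $L_{i+1}=\cap_1(1_1\otimes L_i)$ and $\sigma_{V,X^{i+1}}=(1_1\otimes\sigma_{V,X^i})(\sigma_{V,X}\otimes1_i)$. Therefore
\begin{align*}
\mu^{i+1}L_{i+1}\,\sigma_{V,X^{i+1}}
 &=\mu\,\cap_1(1_1\otimes R_i)(\sigma_{V,X}\otimes1_i) &&\text{by induction}\\
 &=\mu\,(1_{j-1}\otimes e_i)(L_1\sigma_{V,X}\otimes1_i) &&\text{as left and right caps commute}\\
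 &=(1_{j-1}\otimes e_i)(R_1\otimes1_i) &&\text{by the case $i=1$,}
\end{align*}
and the last map is $R_{i+1}$.
\end{proof}

\begin{theorem}\label{thm:main}
We have $\alpha_i=\mu^i\sigma_{V,F_i}$. Consequently:
\begin{enumerate}[(i)]
\item for every isomorphism $\xi:V\otimes V\to\ti$, the map $\alpha^2_\xi$ acts on $F_i$ as $q^{(k+2)i}$;
\item $\alpha$ has order $2$ if $q^{k+2}=1$, and order $4$ if $q^{k+2}=-1$;
\item if $\iota$ is replaced by the algebra isomorphism $\bigoplus_i\mu^i1_{F_i}$, then the Nakayama morphism is $\sigma_{V,\Sigma}$ and has order $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Restricting Lemma \ref{lem:key} to the summand $F_i$ of $X^i$ shows that $\mu^i\sigma_{V,F_i}$ solves \eqref{eq:LR}. By the hexagon axiom, $\alpha^r$ is then $\mu^{ri}\sigma_{V^{\otimes r},F_i}$ in degree $i$. Isomorphisms $\xi:V^{\otimes r}\to\ti$ exist exactly when $r$ is even, and for any of them naturality gives
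\[ (1_{F_i}\otimes\xi)\,\sigma_{V^{\otimes r},F_i}\,(\xi^{-1}\otimes1_{F_i})=\sigma_{\ti,F_i}=1_{F_i}. \]
So $\alpha^r_\xi$ acts on $F_i$ as $\mu^{ri}$. As $\mu^2=q^{k+2}$, this proves (i) and (ii). By \eqref{eq:nak}, the new choice of $\iota$ in (iii) divides $\alpha_i$ by $\mu^i$, and the same argument applies with $1$ in place of $\mu$.
\end{proof}

The sign can be seen in the smallest case without using the braiding.

\begin{example}\label{ex:k1}
Let $k=1$, so $V=X$. Both $L_1$ and $R_1$ are the cap $e_1$, so $\alpha_1$ is the identity of $X\otimes X$. Up to a scalar, which cancels, $\xi=e_1$ and $\xi^{-1}=\delta^{-1}c_1$. So on $F_1$ we have
\[ \alpha^2_\xi=\delta^{-1}(1_1\otimes e_1)(c_1\otimes1_1)=\delta^{-1}1_1. \]
For $q=e^{2\pi\sqrt{-1}/3}$ we have $\delta=1$ and the order is $2$. For $q=e^{\pi\sqrt{-1}/3}$, the value in \cite{gp}, we have $\delta=-1$ and the order is not $2$.
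\end{example}

\begin{remark}
No other Frobenius or pivotal structure removes the sign. For any Frobenius structure $(W,n)$ on $\Sigma$, the maps $\varphi$ and $n$ agree on $F_k$, so $W$ contains $F_k$. Counting simple summands in $\Sigma\cong W\otimes\Sigma^\vee$ then gives $W\cong F_k$. So $n$ is unique up to a scalar, which cancels in \eqref{eq:nak}. The only other pivotal structure on $\tl$ is $(-1)^i$ on $F_i$ \cite[Section 1]{emm}, and this does not change $\alpha^2$. In particular, when $q^{k+2}=-1$, the isomorphism in Theorem \ref{thm:main}(iii) does not come from a pivotal structure on the whole of $\tl$.
\end{remark}

\subsection{Preprojective algebras}

Now take $q=e^{\pi\sqrt{-1}/(k+2)}$, so that $\mu^2=-1$. Let $\Delta$ be an $ADE$ graph with Coxeter number $k+2$, and let $S$ be the algebra of complex functions on its vertices. There is a linear monoidal functor $G$ from $\tl$ to $S$-$S$-bimodules such that $G(X)$ has as a basis the arrows of the doubled quiver of $\Delta$, and $\Pi=G(\Sigma)$ is the preprojective algebra of $\Delta$: see \cite[Section 2]{mov} and \cite[Proposition 5.6.13]{cooper}. As in \cite{gp}, we identify $\Pi$ with its double dual using $G(\iota)$. We recover \cite[Corollary 3.24]{gp}.

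\begin{corollary}\label{cor:pi}
The pair $(G(F_k),G(n))$ is a Frobenius structure on $\Pi$ in the category of $S$-$S$-bimodules, and its Nakayama morphism has order exactly $2$.
\end{corollary}
\begin{proof}
Monoidal functors preserve duals, so $G(\varphi)$ and $G(\alpha)$ are the maps $\varphi$ and $\alpha$ for $\Pi$. In particular we have a Frobenius structure.

Since $\Delta$ is a tree, there is $z\in S$ with values $\pm1$ which takes opposite values on adjacent vertices. The bimodule $G(F_i)$ is a summand of the span of the paths of length $i$, so $z^{-1}bz=(-1)^ib$ for $b\in G(F_i)$. Choose an isomorphism $\xi:V\otimes V\to\ti$ and let $\xi'=z\,G(\xi)$. This is a bimodule isomorphism because $S$ is commutative. By Theorem \ref{thm:main}(i), the map $G(\alpha)^2_{\xi'}$ sends $b$ to $(-1)^iz^{-1}bz=b$. So the order is at most $2$.

Suppose the order were $1$, by means of an isomorphism $\zeta:G(V)\to S$. The automorphisms $\tau_Y=(1\otimes\zeta)\,G(\sigma_{V,Y})\,(\zeta^{-1}\otimes1)$ of $G(Y)$ are natural and monoidal in $Y$, and Theorem \ref{thm:main} gives $\tau_X=\mu^{-1}$. Hence $\tau_{X\otimes X}=-1$. But $\ti$ is a summand of $X\otimes X$ and $\tau_{\ti}=1$, a contradiction.
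\end{proof}

\end{document}
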